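\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\pol}{pol}
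\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Pseudoeffective Lagrangian classes via rational curves]{Pseudoeffective Lagrangian classes on hyper-K\"ahler manifolds via rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Voisin and O'Grady predict that every projective hyper-K\"ahler manifold contains Lagrangian subvarieties. We establish the numerical form of this prediction for $\Kn$-type, for every $n$ and outside finitely many polarized families in each dimension. More precisely,

(1) we show that a manifold of $\Kn$-type with a primitive polarization of large degree carries a non-zero pseudoeffective coisotropic class in each codimension $k\leq n$,

(2) we give a criterion, valid for any deformation type, which produces such classes by iterating a Lagrangian self-correspondence, and

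(3) we determine the order of growth of the degrees of the correspondence defined by the minimal rational curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective K3 surface is covered by curves, and all of them are Lagrangian. On a projective hyper-K\"ahler manifold $X$ of dimension $2n\geq 4$, being Lagrangian is an overdetermined condition on a subvariety, and examples are hard to find when the Picard number is one.

Nevertheless, such subvarieties are expected to exist. O'Grady conjectures that $X$ is covered by Lagrangian subvarieties (cf.~\cite[Conjecture 1.10]{GLZ22} and \cite{Voi20}). A conjecture of Voisin on rational equivalence \cite[Conjecture 0.4]{Voi16} implies that $X$ contains a coisotropic subvariety of each codimension $k\leq n$.

For $\Kn$-type, Charles, Mongardi and Pacienza \cite{CMP24} construct uniruled divisors outside finitely many polarized families in each dimension. Inside such a divisor one finds coisotropic subvarieties of codimension two. In higher codimension, the constructions in the literature need additional structure on $X$: a description as a Hilbert scheme \cite{Voi16}, a Lagrangian fibration \cite{Lin20}, an anti-symplectic involution \cite{FMOS22}, or a relation to a cubic or Gushel--Mukai fourfold \cite{Voi16,FGLZ24,GL24}. For fixed $n$, they apply to the very general polarized manifold in only finitely many degrees.

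Let $\sigma$ be the holomorphic symplectic form. By \cite[Section 1.1]{Voi16}, a subvariety $Z$ of codimension $k$ is coisotropic if and only if $\sigma^{n-k+1}\cup[Z]=0$. Classes of degree $2k$ satisfying this equation are called \emph{coisotropic}, and \emph{Lagrangian} when $k=n$. Voisin shows in \emph{loc.~cit.} that non-zero coisotropic Hodge classes exist in each codimension. Their positivity is delicate: as Ottem observes for fourfolds \cite[Proposition 14]{Ott15}, a Lagrangian class is never in the interior of the pseudoeffective cone. The conjectures therefore require this cone to extend all the way to a prescribed supporting hyperplane.

\begin{question}\label{question}
Does a projective hyper-K\"ahler manifold of dimension $2n$ carry a non-zero pseudoeffective coisotropic class in each codimension $k\leq n$?
\end{question}

Here pseudoeffective means a limit of classes of effective algebraic $\RR$-cycles.

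\subsection{Asymptotically coisotropic subvarieties}

Let $h$ be an ample class and $q$ be the Beauville--Bogomolov--Fujiki form. Put $\omega:=h/\sqrt{q(h)}$ and scale $\sigma$ so that $q(\sigma,\bar\sigma)=1$. We define the \emph{defect} of a non-zero effective cycle $Z$ of codimension $k$, where $2\leq k\leq n$, by
\begin{equation}\label{eq-defect}
\df(Z):=\frac{\int_Z(\sigma\bar\sigma)^{n-k+1}\,\omega^{k-2}}{\int_Z\omega^{2n-k}}.
\end{equation}
It is non-negative, and it vanishes exactly when all components of $Z$ are coisotropic. Our main theorem is the following.

\begin{theorem}\label{thm-main}
For every $n\geq 2$, there is a constant $q_0(n)$ with the following property. Let $X$ be a projective hyper-K\"ahler manifold of $\Kn$-type with a primitive ample class $h$ such that $q(h)\geq q_0(n)$, and let $2\leq k\leq n$. Then

\begin{enumerate}
\item there are irreducible subvarieties $Z_i\subset X$ of codimension $k$ with $\df(Z_i)\to 0$, and

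\item there is a non-zero pseudoeffective class $\alpha\in\rH^{2k}(X,\RR)$ with $\sigma^{n-k+1}\cup\alpha=0$.
\end{enumerate}
In particular, $X$ carries a non-zero pseudoeffective Lagrangian class.
\end{theorem}

The manifold $X$ is fixed in (1), and there is no condition on its Picard number or on the divisibility of $h$. The case $k=1$ of Question \ref{question} is trivial, so we obtain:

\begin{corollary}\label{cor-main}
For each $n$, Question \ref{question} has a positive answer for all projective manifolds of $\Kn$-type, except possibly for the members of Picard number one of finitely many polarized families. Outside these exceptions, for each $k\leq n$, either $X$ contains a coisotropic subvariety of codimension $k$, or its cone of effective cycles of codimension $k$ is not closed.
\end{corollary}

We do not treat the finitely many remaining families, and our constant $q_0(n)$ is not explicit. We also do not show that the defect $0$ is attained, so the conjectures of Voisin and O'Grady themselves remain open.

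\subsection{Iterating Lagrangian correspondences}

The subvarieties $Z_i$ are images of complete intersections under \emph{Lagrangian correspondences}, that is, $2n$-dimensional cycles $\Gamma$ in $X\times X$ on whose components the two pull-backs of $\sigma$ agree. Write
\[d_k(\Gamma):=\int_\Gamma \pr_1^*\omega^k\,\pr_2^*\omega^{2n-k},\]
and let $\rho_k(\Gamma)$ be the spectral radius of $\Gamma_*$ on $\rH^{2k}(X,\CC)$.

\begin{theorem}[{Theorem \ref{thm-criterion}}]
Let $(X,h)$ be a very general polarized hyper-K\"ahler manifold with $b_2(X)\geq5$. There is a constant $K$, depending only on $n$ and on a lower bound for the Seshadri constant of the diagonal of $X\times X$ with respect to $\omega$, such that the following holds. If an effective Lagrangian correspondence $\Gamma$ satisfies
\[\rho_k(\Gamma)>K\,d_{k-2}(\Gamma)\]
for some $2\leq k\leq n$, then $X$ contains subvarieties of codimension $k$ with arbitrarily small defect.
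\end{theorem}

Because of excess intersections, the iterates of $\Gamma$ need not be effective. We keep their negative components and bound their total size. The estimate is modelled on the submultiplicativity of degrees in the theory of dynamical degrees \cite{DS05,Tru20}. We do not move any cycle, so all components remain Lagrangian. For $\Kn$-type, one constant $K$ works in all large degrees, for a suitable very general member of each family (Proposition \ref{prop-bounded}).

\subsection{Minimal rational curves}

Let $(X,h)$ be very general of $\Kn$-type, and let $\beta\in\rH_2(X,\ZZ)$ be the primitive class which is a positive multiple of $h$. The pairs of points lying on a rational curve of class $\beta$ form an effective Lagrangian correspondence $R$.

\begin{theorem}[{Theorem \ref{thm-growth}}]
Put $D:=q(\beta)/2$. For $1\leq k\leq n$ and large $D$, both $d_k(R)$ and $\rho_k(R)$ lie between two positive constant multiples of
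\[D^{-6-\frac{n-k}{2}}\,e^{2\pi\sqrt{(n+3)D}}.\]
The upper bound for $d_k(R)$ also holds for $k=0$. The constants depend only on $n$.
\end{theorem}

Thus $\rho_k(R)$ exceeds $d_{k-2}(R)$ by a factor of order at least $D$, and the criterion applies in large degree. The essential input is Oberdieck's theorem \cite{Obe22} that the two-point Gromov--Witten series of Hilbert schemes of K3 surfaces are quasi-Jacobi forms satisfying holomorphic anomaly equations. The growth of their coefficients is governed by the lines in a Lagrangian $\PP^n$, which contribute only to the middle cohomology. Each step away from the middle degree uses the anomaly equation once and costs a factor $D^{-1/2}$.

\subsection*{Plan of the paper}

Section \ref{sec-pre} reduces Theorem \ref{thm-main} to one well-chosen member of each polarized family. In Section \ref{sec-corr}, we study degrees and compositions of Lagrangian correspondences and prove the criterion. Section \ref{sec-GW} contains the facts on Gromov--Witten invariants and Fourier coefficients that we need. We estimate the degrees of $R$ and prove the main theorem in Section \ref{sec-proof}. Section \ref{sec-discussion} discusses the cases left open.

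\subsection*{Notation and conventions} \leavevmode
\begin{itemize}
\item We work over $\CC$, and $X$ denotes a hyper-K\"ahler manifold of dimension $2n\geq4$ with $b_2(X)\geq 5$. Polarizations are primitive.

\item We write $(x,y)$ for the bilinear form attached to $q$, and we use it to regard $\rH_2(X,\ZZ)$ modulo torsion as a lattice in $\rH^2(X,\QQ)$. The divisibility of $h$ is the positive generator of $(h,\rH^2(X,\ZZ))$. For $\Kn$-type, it divides $2n-2$.

\item For a class or form $x$ on $X$, we write $x_i$ for its pull-back from the $i$-th factor of a power of $X$. The letter $\omega$ also denotes a K\"ahler form in the class $h/\sqrt{q(h)}$.

\item Cycles have rational coefficients unless stated otherwise.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

In this section, we show that subvarieties of small defect propagate in polarized families. We then find, in every family of $\Kn$-type of large degree, a member whose geometry is bounded independently of the degree.

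\subsection{Very general polarized manifolds}

All polarized deformations of $(X,h)$ occur as fibers of one smooth projective family $\mathcal X\to T$ over an irreducible variety, which is an open subset of a Hilbert scheme (cf.~\cite{GHS13}).

\begin{definition}
We say that $(X,h)$ is \emph{very general} if

\begin{enumerate}
\item $\Pic(X)=\ZZ h$ and the Hodge group of $h^\perp\subset \rH^2(X,\QQ)$ is $\SO(h^\perp)$, and

\item every subvariety of $X$ lies on an irreducible component of the relative Hilbert scheme of $\mathcal X\to T$ that dominates $T$.
\end{enumerate}
\end{definition}

These conditions hold outside a countable union of proper analytic subsets of the local deformation space of $(X,h)$. By (1), the Hodge structure $h^\perp$ is irreducible. Moreover, any polynomial function of degree two classes obtained by integrating over an algebraic cycle in a power of $X$ is $\SO(h^\perp)$-invariant.

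\begin{lemma}\label{lem-transfer}
Let $2\leq k\leq n$. Suppose that a very general $(X',h')$ contains effective cycles of codimension $k$ with arbitrarily small defect. Then assertions (1) and (2) of Theorem \ref{thm-main} hold for every polarized deformation $(X,h)$ of $(X',h')$.
\end{lemma}

\begin{proof}
Both integrals in \eqref{eq-defect} are additive and non-negative. Hence an effective cycle has an irreducible component whose defect is at most its own.

Let $Z'\subset X'$ be a subvariety of codimension $k$ and put $l:=n-k+1$. By invariance under the special orthogonal group, there is a constant $c$ such that
\[\int_{Z'}x^l y^l\,(h')^{k-2}=c\,(x,y)^l\]
for all isotropic $x,y\in (h')^\perp_\CC$. This identity is preserved by parallel transport, and it applies to $(x,y)=(\sigma,\bar\sigma)$ on each fiber of $\mathcal X$. So the defect is constant on the component of the relative Hilbert scheme through $Z'$. This component is proper and dominant over $T$, hence surjective. This proves (1).

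The currents $[Z_i]/\int_{Z_i}\omega^{2n-k}$ are positive of mass one. After passing to a subsequence, their classes converge to a pseudoeffective class $\alpha$ with $\int_X\alpha\,\omega^{2n-k}=1$. On the smooth locus of $Z_i$, the form $(\sigma\bar\sigma)^l\omega^{k-2}$ is a fixed positive multiple of $\bigl|\sigma^l|_{Z_i}\bigr|^2\,\omega^{2n-k}$. So for each smooth form $\varphi$ on $X$, the Cauchy--Schwarz inequality gives
\[\Bigl|\int_{Z_i}\sigma^l\wedge\varphi\Bigr|\leq C_\varphi\sqrt{\df(Z_i)}\int_{Z_i}\omega^{2n-k}.\]
Hence $\sigma^l\cup\alpha=0$ by Poincar\'e duality.
\end{proof}

\subsection{Members of bounded geometry}

Let $\pi\colon Y\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E$.

\begin{definition}
For a real number $a>0$, we say that $(X,h)$ is \emph{$a$-bounded} if the class $a\,\pi^*(\omega_1+\omega_2)-E$ is nef on $Y$.
\end{definition}

\begin{proposition}\label{prop-bounded}
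There are constants $a$ and $q_1$, depending only on $n$, such that every polarized manifold $(X,h)$ of $\Kn$-type with $q(h)\geq q_1$ has a polarized deformation which is very general and $a$-bounded.
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_{\mathrm{K3}}\oplus\ZZ\delta$ be the $\Kn$-lattice, where $q(\delta)=2-2n$. Let $e,f$ and $e',f'$ be the standard bases of two orthogonal hyperbolic planes in $\Lambda_{\mathrm{K3}}$. Fix a marked manifold $X_0$ on which $h_0:=e+f$ is ample, and let $\mathfrak M$ be its connected component in the moduli space of marked manifolds. Choose $a$ such that $a\,\pi^*(\omega_1+\omega_2)-E$ is a K\"ahler class for $(X_0,h_0)$.

Now mark $X$ so that it lies in $\mathfrak M$, and let $t$ be the divisibility of $h$. Then $h/t\equiv c\delta/t$ modulo $\Lambda$ for some $0\leq c<t$ coprime to $t$. As $t$ divides $2n-2$, the number
\[N:=\frac{q(h)+c^2(2n-2)}{2t^2}\]
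is a positive integer. Put $u:=\lceil\sqrt N\rceil$, $v:=\lfloor\sqrt{u^2-N}\rfloor$ and
\[w:=(u+v)e+(u-v)f+e'+(N-u^2+v^2)f'.\]
Then $w$ is primitive with $q(w)=2N$. So $h':=tw+c\delta$ is primitive of divisibility $t$, with $q(h')=q(h)$ and $h'/t\equiv h/t$. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, a product of Eichler transvections sends $h$ to $h'$. These are monodromy operators \cite[Section 9]{Mar11}. After changing the marking within $\mathfrak M$, we may therefore assume $h=h'$.

Both $v$ and $N-u^2+v^2$ are $O(N^{1/4})$, while $t$ and $c$ are bounded. Hence $h/\sqrt{q(h)}$ converges to $h_0/\sqrt2$ as $q(h)\to\infty$. For large $q(h)$, the hypersurface $h^\perp$ in the Kuranishi space of $X_0$ then passes as close to the base point as we wish. Choose a point $X'$ on it near the base point. The K\"ahler condition is open among the real $(1,1)$-classes of a smooth family. So $h$ is ample on $X'$, and $(X',h)$ is $a$-bounded. As $X'$ is free to vary in an open subset of the hypersurface, we can take it very general.

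Finally, $X$ and $X'$ lie in $\mathfrak M$ and carry the same ample class. They are thus deformation equivalent as polarized manifolds, by the global Torelli theorem \cite[Section 7]{Mar11}.
\end{proof}

\section{Lagrangian correspondences}\label{sec-corr}

Throughout this section, $(X,h)$ is very general, of arbitrary deformation type. Our goal is Theorem \ref{thm-criterion}, and the main step is Proposition \ref{prop-compose}.

\begin{definition}
An irreducible subvariety $\Gamma\subset X\times X$ is a \emph{prime Lagrangian correspondence} if $\dim\Gamma=2n$ and $\sigma_1=\sigma_2$ on its smooth locus. A \emph{Lagrangian correspondence} is a linear combination $\Gamma=\sum m_i\Gamma_i$ of distinct prime ones. We put
\[\|\Gamma\|_k:=\sum_i |m_i|\,d_k(\Gamma_i).\]
\end{definition}

The operator $\Gamma_*$ preserves the cohomological degree. We will use the following standard fact: a holomorphic form that vanishes on the smooth locus of a subvariety pulls back to zero under any morphism from a smooth variety into that subvariety. To see this, lift the morphism to a resolution after a generically finite base change.

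\subsection{Degrees}

\begin{lemma}\label{lem-volume}
For a Lagrangian correspondence $\Gamma$, there are real numbers $\lambda_0(\Gamma),\dots,\lambda_n(\Gamma)$ such that
\begin{equation}\label{eq-volume}
\frac1{(2n)!}\int_\Gamma(x_1+y_2)^{2n}=\sum_{j=0}^n\lambda_j(\Gamma)\Bigl(\frac{q(x+y)}2\Bigr)^j(x,\omega)^{n-j}(y,\omega)^{n-j}
\end{equation}
for all $x,y\in\rH^2(X,\CC)$. Consequently,
\begin{equation}\label{eq-degrees}
d_k(\Gamma)=d_{2n-k}(\Gamma)=k!\,(2n-k)!\sum_{j\geq|n-k|}2^{-j}\binom{2j}{j+k-n}\lambda_j(\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is prime. Let $V(x,y)$ be the left-hand side of \eqref{eq-volume}. We first use the argument which computes the restriction of $\rH^2$ to a Lagrangian subvariety (cf.~\cite{Voi92} and \cite[Proposition 5.1]{GL24}). The classes $\gamma\in h^\perp$ with $\gamma_1=\gamma_2$ on a resolution of $\Gamma$ form a Hodge substructure whose complexification contains $\sigma$. So they form all of $h^\perp$, and $V(x+\gamma,y-\gamma)=V(x,y)$ for $\gamma\in h^\perp_\CC$. Since $V$ is also $\SO(h^\perp)$-invariant, we can write
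\[V(x,y)=\sum_{i+l+2j=2n}\lambda_{i,l,j}\,(x,\omega)^i(y,\omega)^l\Bigl(\frac{q(x+y)}2\Bigr)^j.\]

Let $N$ be the largest value of $i+j$ among the non-zero terms. Fix a general $y$, and restrict $V$ to the cone $q(x)=0$. Its homogeneous part of degree $N$ in $x$ is
\[\sum_{i+j=N}\lambda_{i,l,j}\,(x,\omega)^i(y,\omega)^l(x,y)^j.\]
This is non-zero, because $(x,\omega)$ and $(x,y)$ take arbitrary values on the cone. But $x^{n+1}=0$ whenever $q(x)=0$ \cite{Bog96}, so $N\leq n$. By symmetry, all non-zero terms also have $l+j\leq n$. Thus $i=l=n-j$, which gives \eqref{eq-volume}. For \eqref{eq-degrees}, take $x$ and $y$ to be multiples of $\omega$.
\end{proof}

The next estimate is a form of an inequality of Dinh \cite{Din05}.

\begin{lemma}\label{lem-norm}
Fix a norm on $\rH^{2k}(X,\CC)$. There is a constant $C_X$ such that, for every Lagrangian correspondence $\Gamma$, the operator norm of $\Gamma_*$ on $\rH^{2k}(X,\CC)$ is at most $C_X\|\Gamma\|_k$.
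\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is prime. It suffices to bound $\int_\Gamma x_1\wedge y_2$ for fixed smooth forms $x$ of type $(r,s)$ and $y$ of type $(2n-r,2n-s)$, where $r+s=2k$. Using a partition of unity, write $x_1\wedge y_2$ as a finite sum of terms $\chi\,\varphi\wedge\bar\psi$. Here $\chi$ is a function with compact support in a product chart, $\varphi$ is a product of $r$ holomorphic coordinate differentials on the first factor and $2n-r$ on the second, and $\psi$ is of the same kind with $s$ in place of $r$. The Cauchy--Schwarz inequality gives
\[\Bigl|\int_\Gamma x_1\wedge y_2\Bigr|\leq C\sqrt{d_r(\Gamma)\,d_s(\Gamma)}\]
with $C$ independent of $\Gamma$. As $\Gamma$ is irreducible and $\omega_1,\omega_2$ are nef, the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz04} give $d_r(\Gamma)d_s(\Gamma)\leq d_k(\Gamma)^2$.
\end{proof}

\subsection{Composition}

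That Lagrangian cycles are closed under convolution is familiar from geometric representation theory \cite{CG97}. We need a bound on the coefficients, which we obtain by the positivity methods of \cite[Chapter 12]{Ful98}.

\begin{proposition}\label{prop-compose}
There is a constant $K=K(n,a)$ with the following property. If $(X,h)$ is $a$-bounded and $\Gamma,\Gamma'$ are Lagrangian correspondences, then there is a Lagrangian correspondence $\Gamma''$ such that $\Gamma''_*=\Gamma'_*\circ\Gamma_*$ and
\[\|\Gamma''\|_j\leq K\,\|\Gamma\|_j\,\|\Gamma'\|_j\quad\text{for all }j.\]
\end{proposition}

\begin{proof}
By bilinearity, we may assume that $\Gamma$ and $\Gamma'$ are prime. Put $W:=\Gamma\times\Gamma'\subset X^4$. The composition is induced by the class $\pr_{14*}(\pr_{23}^*[\Delta_X]\cap[W])$.

On the blow-up $Y$, the class $\pi^*[\Delta_X]$ is the push-forward from $E$ of
\[\theta:=\sum_{i=0}^{2n-1}c_i(T_X)\,\xi^{2n-1-i},\qquad \xi:=-E|_E,\]
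by \cite[Proposition 6.7(a)]{Ful98}. The variety $\pr_2(\Gamma)$ is not a point, since $X\times\{x\}$ is not Lagrangian. Hence $\pr_{23}(W)=\pr_2(\Gamma)\times\pr_1(\Gamma')$ is not contained in $\Delta_X$. Let $\widetilde W$ be the closure of the graph of the rational map $W\dashrightarrow Y$, and write the pull-back of $E$ to $\widetilde W$ as $\sum_\nu m_\nu E_\nu$ with $m_\nu>0$. We omit pull-backs from the notation. The composition is then induced by
\[\sum_\nu m_\nu\pr_{14*}(\theta\cap[E_\nu]).\]

On a resolution of $E_\nu$, we have $\sigma_1=\sigma_2=\sigma_3=\sigma_4$. So $G_\nu:=\pr_{14}(E_\nu)$ is isotropic for the symplectic form $\sigma_1-\sigma_4$, and $\dim G_\nu\leq 2n$. The class $\theta\cap[E_\nu]$ has dimension $2n$. Its push-forward therefore vanishes unless $G_\nu$ is a prime Lagrangian correspondence, in which case it is a multiple of $[G_\nu]$. This defines $\Gamma''$, and
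\begin{equation}\label{eq-total}
\|\Gamma''\|_j\leq\sum_\nu m_\nu\Bigl|\int_{E_\nu}\theta\,\Omega\Bigr|,\qquad \Omega:=\omega_1^j\,\omega_4^{2n-j}.
\end{equation}

Put $L:=a(\omega_2+\omega_3)$ and $M:=L-E$. Both classes are nef. On $E$, we have $L=2a\omega$ and $M=\xi+2a\omega$. As $E$ is the bundle of lines in $T_X$ and $T_X\cong T_X^\vee$, the twisted bundle $\mathcal T:=T_X\langle 2a\omega\rangle$ is nef. On $E$, it satisfies $c_1(\mathcal T)=2nL$. Substituting $\xi=M-L$, we express $\theta$ as a combination of the monomials $c_l(\mathcal T)M^uL^{2n-1-l-u}$, with coefficients depending only on $n$.

Both $c_l$ and $c_1^l-c_l$ are non-negative combinations of Schur polynomials. By the Fulton--Lazarsfeld theorem for nef twisted bundles \cite[Section 8.2]{Laz04}, which extends to real twists by continuity,
\[0\leq\int_{E_\nu}c_l(\mathcal T)M^uL^{2n-1-l-u}\,\Omega\leq(2n)^l\int_{E_\nu}M^uL^{2n-1-u}\,\Omega.\]
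Since $\sum m_\nu E_\nu$ has class $L-M$, we deduce from \eqref{eq-total} that
\begin{align*}
\|\Gamma''\|_j&\leq C_n\int_{\widetilde W}(L-M)\sum_{u=0}^{2n-1}M^uL^{2n-1-u}\,\Omega
=C_n\int_{\widetilde W}(L^{2n}-M^{2n})\,\Omega\\
&\leq C_n\int_WL^{2n}\,\Omega=C_n\,a^{2n}\binom{2n}{j}\,d_j(\Gamma)\,d_j(\Gamma'),
\end{align*}
where $C_n$ depends only on $n$. We can take $K:=C_n(2a)^{2n}$.
\end{proof}

\subsection{A criterion}

\begin{theorem}\label{thm-criterion}
Let $(X,h)$ be very general and $a$-bounded, and let $K=K(n,a)$ be as in Proposition \ref{prop-compose}. Let $2\leq k\leq n$. If an effective Lagrangian correspondence $\Gamma$ satisfies
\[\rho_k(\Gamma)>K\,d_{k-2}(\Gamma),\]
then $X$ contains effective cycles of codimension $k$ with arbitrarily small defect.
\end{theorem}

\begin{proof}
As $\Gamma$ is effective, $\|\Gamma\|_{k-2}=d_{k-2}(\Gamma)$. By Proposition \ref{prop-compose}, the $N$-th power of $\Gamma_*$ is induced by a Lagrangian correspondence $\Gamma^{(N)}$ with
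\[\|\Gamma^{(N)}\|_{k-2}\leq K^{N-1}d_{k-2}(\Gamma)^N.\]
On the other hand, Lemma \ref{lem-norm} gives $\|\Gamma^{(N)}\|_k\geq C_X^{-1}\rho_k(\Gamma)^N$. So $\|\Gamma^{(N)}\|_{k-2}/\|\Gamma^{(N)}\|_k$ tends to zero. We can therefore choose a component $G_N$ of $\Gamma^{(N)}$, whose coefficient may have either sign, such that
\[d_k(G_N)>0\quad\text{and}\quad \frac{d_{k-2}(G_N)}{d_k(G_N)}\to0.\]

Cut $G_N$ by the pull-backs under $\pr_1$ of $k$ general members of a very ample multiple of $h$, and push forward by $\pr_2$. We obtain an effective cycle $Z_N$ whose class is a positive multiple of $G_{N*}(\omega^k)$. Since $\sigma_1=\sigma_2$ on $G_N$,
\[\df(Z_N)=\frac{1}{d_k(G_N)}\int_{G_N}\bigl(\omega^k(\sigma\bar\sigma)^{n-k+1}\bigr)_1\,\omega_2^{k-2}\leq C\,\frac{d_{2n-k+2}(G_N)}{d_k(G_N)}.\]
Here $C$ is chosen so that the form $C\omega^{2n-k+2}-\omega^k(\sigma\bar\sigma)^{n-k+1}$ is strongly positive on $X$. By \eqref{eq-degrees}, we have $d_{2n-k+2}(G_N)=d_{k-2}(G_N)$. Hence $\df(Z_N)\to0$.
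\end{proof}

\section{Two-point invariants and quasi-Jacobi forms}\label{sec-GW}

In this section, we recall Oberdieck's theorem and compute the most polar coefficients of the relevant series and of their anomalies. We then show that these coefficients determine the growth of the series (Proposition \ref{prop-asymptotic}).

\subsection{Recollections}

Let $S$ be an elliptic K3 surface with section $B$ and fiber class $F$. We use the decompositions
\[\rH^2(S^{[n]},\ZZ)=\rH^2(S,\ZZ)\oplus\ZZ\delta,\qquad \rH_2(S^{[n]},\ZZ)=\rH_2(S,\ZZ)\oplus\ZZ A,\]
where $A$ is the class of a general fiber of the Hilbert--Chow divisor. Put $m:=n-1$ and
\[\beta_{d,r}:=B+(d+1)F+rA.\]
Then $F\cdot\beta_{d,r}=1$ and $q(\beta_{d,r})=2D$, where $D=d-r^2/4m$.

The reduced virtual class of $\Mbar_{0,2}(S^{[n]},\beta_{d,r})$ has dimension $2n$. For a class $\kappa\in\rH^{4n}(S^{[n]}\times S^{[n]})$, let $\langle\kappa\rangle_{d,r}$ be the integral of $(\ev_1\times\ev_2)^*\kappa$ over it, and set
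\[\sZ(\kappa):=\sum_{d\geq-1}\sum_{r\in\ZZ}\langle\kappa\rangle_{d,r}\,\sq^d(-\sfp)^r.\]
We write $\sZ(\psi_i;\kappa)$ for the series with a cotangent line class inserted, and $\sZ_1$ for the series with one marking.

The following operators on $\rH^*(S^{[n]},\QQ)$ belong to the Looijenga--Lunts--Verbitsky algebra \cite[Section 1.4]{Obe22}. Their sign conventions will not matter, except for the weight.

\begin{itemize}
\item For $\gamma\in\{B,F\}^\perp$, the operator $T_\gamma$ is a degree-preserving derivation. It acts on $\rH^2$ as $x\mapsto\pm\bigl((F,x)\gamma-(\gamma,x)F\bigr)$.

\item The operator $U$ has degree $-2$. The dual Lefschetz operator of a class $x$, multiplied by $q(x)$, depends linearly on $x$, and $U$ is a non-zero multiple of its value at $x=F$. It is self-adjoint for the Poincar\'e pairing.

\item The \emph{weight} operator is the sum of multiplication by $i-n$ on $\rH^{2i}$ and the derivation with eigenvalues $-1$, $1$ and $0$ on $F$, $B+F$ and $\{B,F\}^\perp$, respectively.
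\end{itemize}
The operators $T_\gamma$ and the weight operator are skew-adjoint for the Poincar\'e pairing. We let them act on tensor products by the Leibniz rule.

Let $\cJ_w$ be the space of quotients $\varphi/\eta^{24}$, where $\varphi$ is a weak Jacobi form of weight $w+12$ and index $m$ \cite{EZ85} and $\eta$ is the Dedekind function. Put $\cJ:=\bigoplus_w\cJ_w$. Let $G_2=-\frac1{24}+\sq+\cdots$ be the Eisenstein series of weight $2$, and let $\mathsf A$ be the logarithmic derivative of the odd Jacobi theta function, which has weight $1$. They are algebraically independent over the Jacobi forms, so there are formal derivatives $\partial:=\partial/\partial G_2$ and $\partial_{\mathsf A}$ on $\cJ[G_2,\mathsf A]$.

We use the following case of Oberdieck's result: genus zero, two markings, and degree one over the base of the elliptic fibration.

\begin{theorem}[{\cite[Theorem 1.3]{Obe22}}]\label{thm-oberdieck}
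If $\kappa$ has weight $w$, then $\sZ(\kappa)$ is an element of $\cJ[G_2,\mathsf A]$ of weight $w-10$. Moreover, $\partial_{\mathsf A}\sZ(\kappa)=\sZ(T_\delta\kappa)$ and
\begin{align*}
\partial\,\sZ(x\otimes y)={}&2\,\sZ_1\bigl(U(xy)\bigr)-2\,\sZ(\psi_1;Ux\otimes y)-2\,\sZ(\psi_2;x\otimes Uy)\\
&-\sum_{i,j}g^{ij}\,\sZ\bigl(T_{e_i}T_{e_j}(x\otimes y)\bigr),
\end{align*}
where $(e_i)$ is a basis of $\{B,F\}^\perp\subset\rH^2(S,\QQ)$ and $(g^{ij})$ is the inverse of its Gram matrix.
\end{theorem}

We call the component of a class in $\rH^{2n}\otimes\rH^{2n}$ its \emph{middle component}. We also write $F$ for the operator of cup product with $F$.

\begin{lemma}\label{lem-anomaly}
Let $0\leq s\leq n$ and $\kappa\in\rH^{2n-2s}\otimes\rH^{2n+2s}$. There are classes $\kappa^{(i)}$ with $\partial^i\sZ(\kappa)=\sZ(\kappa^{(i)})$ such that

\begin{enumerate}
\item the middle component of $\kappa^{(i)}$ vanishes for $i<s$, and

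\item if $s<n$, the middle component of $\kappa^{(s)}$ is $(-2)^s(F^s\otimes U^s)\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute the three-point invariant $\langle\psi_1;x,y,F\rangle_{d,r}$ in two ways. By the divisor equation, it equals $\langle\psi_1;x\otimes y\rangle_{d,r}+\langle Fx\otimes y\rangle_{d,r}$. On the other hand, $\psi_1$ is the boundary divisor separating the first marking from the other two. For the reduced class, only splittings in which one side has degree zero contribute (cf.~\cite[Appendix A]{Obe18}). By stability, that side carries the second and third markings. So the invariant is also $\langle x\otimes Fy\rangle_{d,r}$, and
\[\sZ(\psi_1;x\otimes y)=\sZ(x\otimes Fy)-\sZ(Fx\otimes y).\]
The symmetric formula holds for $\psi_2$. The divisor equation also gives $\sZ_1(z)=\sZ(z\otimes F)$.

Theorem \ref{thm-oberdieck} now reads $\partial\sZ(\kappa)=\sZ(\Phi\kappa)$, where
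\[\Phi=-2\,F\otimes U-2\,U\otimes F+\Phi_0+\Phi_1.\]
Here $\Phi_0$ preserves the K\"unneth bidegree, and $\Phi_1(x\otimes y)=2\,U(xy)\otimes F$ takes values in $\rH^{4n-2}\otimes\rH^2$. Put $\kappa^{(i)}:=\Phi^i\kappa$ and expand $\Phi^i$ into words in these four operators. A word containing $\Phi_1$ needs length at least $n$ to end in the middle bidegree. A word without $\Phi_1$ needs length at least $s$, and the only one of length $s$ which does so is $(-2F\otimes U)^s$.
\end{proof}

\subsection{Lines in a Lagrangian projective space}

For a series $\varphi$ in $\sq$ and $\sfp$, let $\pol(\varphi)$ be its coefficient of $\sq^{-1}\sfp^{-m}$. For $\varphi=\sZ(\kappa)$, this is up to sign the invariant in the class $B-(n-1)A$. That is the class of a line in $P:=B^{[n]}\cong\PP^n$ (cf.~\cite[Section 1.7]{Obe22}).

\begin{lemma}\label{lem-lines}
There is a constant $\epsilon\neq0$ such that $\pol(\sZ(\kappa))=\epsilon\int_{P\times P}\kappa$ for all $\kappa$.
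\end{lemma}

\begin{proof}
It suffices to show that every genus zero stable map of class $B-(n-1)A$ has a line of $P$ as its image. Indeed, the moduli space with two markings is then irreducible of the expected dimension $2n$, and it dominates $P\times P$.

The curve $B$ is the only effective cycle in its class on $S$. So exactly one component $C\cong\PP^1$ of the source has class $B+kA$, and the others have classes in $\ZZ_{\geq0}A$. In particular, $k\leq1-n$. Let $\widetilde C\subset C\times S$ be the corresponding family of subschemes. By \cite[Section 1]{Obe18}, the push-forward of $[\widetilde C]$ to $S$ is $B$, and $\chi(\oh_{\widetilde C})=k+n\leq1$.

Thus $\widetilde C$ has one generically reduced component mapping birationally to $B$, and its other components are supported on curves $C\times\{x_i\}$. Let $\cK\subset\oh_{\widetilde C}$ be the ideal of $\widetilde C\cap(C\times B)$. It is supported on the curves $C\times\{x_i\}$. Viewed as a sheaf on $C$, it is torsion-free. It is also a quotient of the trivial bundle $\oh_C\otimes(I_B/\mathfrak m^NI_B)$ for large $N$, where $\mathfrak m$ is the ideal of the points $x_i$. Hence $\chi(\cK)\geq\operatorname{rk}\cK$.

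The divisorial part of $\widetilde C\cap(C\times B)\subset\PP^1\times\PP^1$ has degree one over $B$, so its structure sheaf has Euler characteristic $1$. Therefore $\chi(\oh_{\widetilde C}/\cK)\geq1$, and
\[1\geq\chi(\oh_{\widetilde C})\geq1+\operatorname{rk}\cK.\]
It follows that $\cK=0$ and $k=1-n$. So $C$ maps to $P$, and the other components are contracted. As $F|_P$ is the hyperplane class, the image is a line.
\end{proof}

\begin{lemma}\label{lem-nonzero}
For $0\leq s\leq n$, we have $\int_PU^sF^s[P]\neq0$.
\end{lemma}

\begin{proof}
Let $\fq_j(\gamma)$ be the Nakajima creation operators. By \cite[Chapter 9]{Nak99},
\[\sum_{l\geq0}z^l\,[B^{[l]}]=\exp\Bigl(\sum_{j\geq1}\frac{(-1)^{j-1}z^j}{j}\,\fq_j(B)\Bigr)\cdot1.\]
The operators $F$ and $U$ act as derivations on the Fock space. By their expressions in terms of Nakajima operators \cite{Obe21}, they satisfy
\[[F,\fq_j(B)]=j\,\fq_j(\mathrm{pt}),\qquad [U,\fq_j(B)]=\frac{u}{j}\,\fq_j(1_S)\]
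for a constant $u\neq0$, and $[F,\fq_j(\mathrm{pt})]=[U,\fq_j(1_S)]=0$. So $e^{xF}$ replaces $\fq_j(B)$ by $\fq_j(B+jx\,\mathrm{pt})$, and $e^{yU}$ replaces it by $\fq_j(B+j^{-1}uy\,1_S)$. The intersection number of these two classes on $S$ is $uxy-2$.

In the Poincar\'e pairing, $\fq_j(\gamma)$ and $\fq_j(\gamma')$ contract to $(-1)^{j-1}j\int_S\gamma\gamma'$. Hence $\int_{S^{[n]}}e^{xF}[P]\cdot e^{yU}[P]$ is the coefficient of $z^n$ in
\[\exp\Bigl((uxy-2)\sum_{j\geq1}\frac{(-1)^{j-1}z^j}{j}\Bigr)=(1+z)^{uxy-2}.\]
Since $U$ is self-adjoint, $\int_PU^sF^s[P]$ is $(s!)^2u^s$ times the coefficient of $t^s$ in $\binom{t-2}{n}$. This polynomial has $n$ positive roots, so none of its coefficients vanishes.
\end{proof}

\subsection{Fourier coefficients}

Put $D_0:=1+m/4=(n+3)/4$.

\begin{proposition}\label{prop-asymptotic}
Let $\varphi=\sum c(d,r)\sq^d\sfp^r\in\cJ[G_2]$ have even weight $w<0$. Let $s\geq0$, and suppose that $\pol(\partial^i\varphi)=0$ for all $i<s$. Then, as $D=d-r^2/4m\to\infty$,
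\[c(d,r)=(-1)^r\,D^{\frac{w-s}2-1}\,e^{4\pi\sqrt{D_0D}}\,\bigl(b\,\pol(\partial^s\varphi)+O(D^{-1/2})\bigr),\]
where $b\neq0$ depends only on $n$, $w$ and $s$.
\end{proposition}

\begin{proof}
Put $x:=4\pi\sqrt{D_0D}$ and $\mu:=\frac32-w$.

Assume first that $\varphi\in\cJ_w$. Then $c(d,r)$ depends only on $D$ and on $r$ modulo $2m$. These numbers are the coefficients of a weakly holomorphic vector-valued modular form of weight $w-\frac12$ \cite[Section 5]{EZ85}. Since $c(d,r)=0$ for $d<-1$, the exponents that occur satisfy $D\geq-D_0$, with equality only for $r\equiv m$. The coefficient at $-D_0$ is $\pol(\varphi)$. In the Rademacher expansion of this form (see \cite{DMMV00}), we isolate the contribution of modulus one of this polar term. All other terms are exponentially smaller, so
\begin{equation}\label{eq-rademacher}
c(d,r)=\frac{2\pi}{\sqrt{2m}}\,(-1)^{r+\frac w2}\pol(\varphi)\Bigl(\frac{D_0}{D}\Bigr)^{\mu/2}I_\mu(x)+O\bigl(e^{(1-\varepsilon)x}\bigr)
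\end{equation}
for some $\varepsilon>0$, where $I_\mu$ is the modified Bessel function.

For the general case, let $H$ be the heat operator, which multiplies $c(d,r)$ by $D$. If $\chi\in\cJ_v$, then $H\chi+(2v-1)G_2\chi\in\cJ_{v+2}$ (cf.~\cite[Section 4]{DMZ12}). It follows that $H$ preserves $\cJ[G_2]$, and that $[\partial,H]$ acts as $-(2v-1)$ in weight $v$. As $2v-1$ never vanishes, induction on the degree in $G_2$ gives a finite decomposition
\[\varphi=\sum_{i\geq0}H^i\chi_i,\qquad\chi_i\in\cJ_{w-2i}.\]
Put $y_i:=i(\mu+i)$ and $a_i:=(-D_0)^i\pol(\chi_i)$. The commutation relation gives
\[\partial^lH^i\chi_i=2^l\prod_{t=0}^{l-1}(y_i-y_t)\cdot H^{i-l}\chi_i,\]
where the right-hand side is zero for $l>i$. Hence
\[\pol(\partial^l\varphi)=\Bigl(-\frac2{D_0}\Bigr)^l\sum_ia_i\prod_{t=0}^{l-1}(y_i-y_t).\]
The hypothesis thus says that $\sum_ia_iy_i^l=0$ for $l<s$. It also implies that $\sum_ia_iy_i^s=(-D_0/2)^s\pol(\partial^s\varphi)$.

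Applying \eqref{eq-rademacher} to each $\chi_i$, we obtain
\[c(d,r)=\frac{2\pi}{\sqrt{2m}}\,(-1)^{r+\frac w2}\Bigl(\frac{D_0}{D}\Bigr)^{\mu/2}\sum_ia_iI_{\mu+2i}(x)+O\bigl(e^{(1-\varepsilon)x}\bigr),\]
after decreasing $\varepsilon$. Now recall the asymptotic expansion
\[I_\nu(x)\sim\frac{e^x}{\sqrt{2\pi x}}\sum_{l\geq0}\frac{(-1)^l}{l!\,(8x)^l}\prod_{t=1}^l\bigl(4\nu^2-(2t-1)^2\bigr).\]
For $\nu=\mu+2i$, we have $\nu^2=\mu^2+4y_i$. So the $l$-th term is a polynomial of degree exactly $l$ in $y_i$. In the sum over $i$, the terms with $l<s$ cancel, and we are left with
\[\sum_ia_iI_{\mu+2i}(x)=\frac{e^x}{\sqrt{2\pi x}}\Bigl(\frac{D_0^s}{s!\,x^s}\pol(\partial^s\varphi)+O(x^{-s-1})\Bigr).\]
The result follows, since $-\frac\mu2-\frac14-\frac s2=\frac{w-s}2-1$.
\end{proof}

\section{Coisotropic classes from minimal rational curves}\label{sec-proof}

In this section, we apply the criterion of Section \ref{sec-corr} to rational curves of minimal degree. The main estimate is Theorem \ref{thm-growth}, from which we deduce Theorem \ref{thm-main}.

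\subsection{The correspondence}

Let $(X,h)$ be very general of $\Kn$-type, and let $t$ be the divisibility of $h$. The class $\beta:=h/t$ generates the group of Hodge classes in $\rH_2(X,\ZZ)$. We set
\[D:=\frac{q(\beta)}2\geq\frac{q(h)}{2(2n-2)^2},\qquad R:=(\ev_1\times\ev_2)_*[\Mbar_{0,2}(X,\beta)]^{\mathrm{red}}.\]
Reduced two-point classes are viewed as Lagrangian correspondences in \cite{BMO11}. The dimension count below is the one for minimal rational curves in \cite{AV15}.

\begin{lemma}\label{lem-effective}
The cycle $R$ is an effective Lagrangian correspondence.
\end{lemma}

\begin{proof}
Every curve on $X$ has class in $\ZZ_{>0}\beta$. So a stable map of class $\beta$ has a single non-constant component, which is birational onto its image. By bend-and-break, only finitely many rational curves of class $\beta$ pass through two given distinct points. The markings move freely along the curve, so each irreducible component $M$ of $\Mbar_{0,2}(X,\beta)$ contains maps with $\ev_1\neq\ev_2$. Hence $\ev_1\times\ev_2$ is generically finite on $M$.

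The pull-back of $\sigma$ to a family of smooth rational curves comes from the base of the family. So the image of $M$ is isotropic for $\sigma_1-\sigma_2$, and $\dim M\leq2n$. This is the reduced virtual dimension. The moduli space therefore has pure dimension $2n$, and its reduced virtual class is its fundamental cycle.
\end{proof}

\begin{theorem}\label{thm-growth}
Put $\Theta_k:=D^{-6-\frac{n-k}2}e^{2\pi\sqrt{(n+3)D}}$. There are positive constants $c$, $C$ and $D_1$, depending only on $n$, such that for $D\geq D_1$ we have

\begin{enumerate}
\item $d_k(R)\leq C\,\Theta_k$ for $0\leq k\leq n$,

\item $\rho_k(R)\geq c\,\Theta_k$ for $1\leq k\leq n$, and

\item $\rho_k(R)\leq C\,d_k(R)$ for $0\leq k\leq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pair $(X,\beta)$ can be deformed to some $(S^{[n]},\beta_{d,r})$, keeping the curve class of Hodge type \cite[Section 1.3]{Obe22}. We identify the two cohomology rings by parallel transport. Then $D=d-r^2/4m$. By deformation invariance of the reduced class, $\int_R\kappa=\langle\kappa\rangle_{d,r}$ for all $\kappa$.

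For (1), fix $\gamma\in\{B,F\}^\perp\subset\rH^2(S,\ZZ)$ with $q(\gamma)=2$. For $0\leq j\leq n$, put
\[\kappa_j:=F^{n-j}\otimes F^{n-j}\gamma^{2j}\in\rH^{2n-2j}\otimes\rH^{2n+2j}.\]
We have $(F,\omega)=(2D)^{-1/2}$ and $(\gamma,\omega)=0$. Substitute $x=uF$ and $y=vF+z\gamma$ in \eqref{eq-volume}, so that $q(x+y)/2=z^2$. Comparing the coefficients of $(uv)^{n-j}z^{2j}$ gives
\[\lambda_j(R)=\frac{(2D)^{n-j}}{((n-j)!)^2\,(2j)!}\,\langle\kappa_j\rangle_{d,r}.\]
The class $\kappa_j$ has weight $2j-2n$. It is killed by $T_\delta$, because this derivation kills $F$ and $\gamma$. By Theorem \ref{thm-oberdieck}, $\sZ(\kappa_j)$ lies in $\cJ[G_2]$ and has weight $2j-2n-10$. The integral over $P\times P$ depends only on the middle component. So Lemmas \ref{lem-anomaly} and \ref{lem-lines} show that $\pol(\partial^i\sZ(\kappa_j))=0$ for $i<j$. Proposition \ref{prop-asymptotic} with $s=j$ now gives
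\[\lambda_j(R)=O\bigl(D^{n-j}\cdot D^{\frac{j-2n-10}{2}-1}\,e^{4\pi\sqrt{D_0D}}\bigr)=O(\Theta_{n-j}).\]
Only the indices $j\geq n-k$ occur in \eqref{eq-degrees}. Hence $d_k(R)=O(\Theta_k)$.

For (2), let $\Delta_k\in\rH^{2k}\otimes\rH^{4n-2k}$ be the K\"unneth component of the diagonal, so that
\[\tr\bigl(R_*\mid\rH^{2k}(X,\CC)\bigr)=\langle\Delta_k\rangle_{d,r}.\]
The weight operator and $T_\delta$ preserve the degree and are skew-adjoint, so both kill $\Delta_k$. Thus $\sZ(\Delta_k)$ lies in $\cJ[G_2]$ and has weight $-10$. Put $s:=n-k<n$. By Lemmas \ref{lem-anomaly} and \ref{lem-lines}, we have $\pol(\partial^i\sZ(\Delta_k))=0$ for $i<s$, and
\[\pol(\partial^s\sZ(\Delta_k))=(-2)^s\epsilon\int_{P\times P}(F^s\otimes U^s)\Delta_k=(-2)^s\epsilon\int_PU^sF^s[P].\]
This is non-zero by Lemma \ref{lem-nonzero}. By Proposition \ref{prop-asymptotic}, the absolute value of the trace is asymptotic to a positive multiple of $\Theta_k$. It is at most $b_{2k}(X)\rho_k(R)$, which proves (2).

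For (3), both sides are invariant under polarized deformations. By Proposition \ref{prop-bounded}, we may assume that $(X,h)$ is $a$-bounded. Applying Proposition \ref{prop-compose} and Lemma \ref{lem-norm} to the powers of the effective correspondence $R$ gives $\rho_k(R)^N\leq C_XK^{N-1}d_k(R)^N$ for all $N$. Hence $\rho_k(R)\leq Kd_k(R)$.
\end{proof}

\subsection{Pseudoeffective coisotropic classes}

\begin{proof}[{Proof of Theorem \ref{thm-main}}]
Let $a$ and $q_1$ be as in Proposition \ref{prop-bounded}, and put $K:=K(n,a)$. Let $c$, $C$ and $D_1$ be as in Theorem \ref{thm-growth}. All of these depend only on $n$. Choose $q_0(n)\geq q_1$ so large that $q(h)\geq q_0(n)$ implies $D\geq D_1$ and $cD>KC$.

By Proposition \ref{prop-bounded} and Lemma \ref{lem-transfer}, it suffices to find effective cycles of codimension $k$ with arbitrarily small defect when $(X,h)$ is very general and $a$-bounded. In this case, $R$ is an effective Lagrangian correspondence by Lemma \ref{lem-effective}. Since $\Theta_k=D\,\Theta_{k-2}$, Theorem \ref{thm-growth} gives
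\[\rho_k(R)\geq cD\,\Theta_{k-2}>KC\,\Theta_{k-2}\geq K\,d_{k-2}(R).\]
We conclude by Theorem \ref{thm-criterion}.
\end{proof}

\begin{proof}[{Proof of Corollary \ref{cor-main}}]
A projective $X$ of Picard number at least two has primitive ample classes of arbitrarily large square. For a given $n$ and degree, there are only finitely many polarized families of $\Kn$-type \cite{GHS13}. So the first assertion follows from Theorem \ref{thm-main}.

Every divisor is coisotropic, so let $k\geq2$. If the effective cone is closed, then the class $\alpha$ of Theorem \ref{thm-main} is a positive combination of classes of subvarieties. The numerator of \eqref{eq-defect} is non-negative on each of them and vanishes on $\alpha$. Hence they are all coisotropic.
\end{proof}

\section{Further discussion}\label{sec-discussion}

The assumption on the degree enters only through the choice of the initial correspondence. It must be effective, and its ratio $\rho_k/d_{k-2}$ must exceed a fixed threshold. When $q(h)$ is small, one could use rational curves in a large multiple of $\beta$, whose invariants are also covered by \cite{Obe22}. However, these curves can break, and Lemma \ref{lem-effective} no longer applies. We do not know how to bound the negative part of the resulting cycle.

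Theorem \ref{thm-criterion} does not depend on the deformation type. The remaining cases of Question \ref{question} with $b_2\geq5$ would therefore follow from a positive answer to the next question.

\begin{question}
Let $(X,h)$ be a very general polarized hyper-K\"ahler manifold, and let $2\leq k\leq n$. Given $K>0$, is there an effective Lagrangian correspondence $\Gamma$ with $\rho_k(\Gamma)>K\,d_{k-2}(\Gamma)$?
\end{question}

\end{document}
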